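# A short proof of the balance theorem for ternary Arnoux–Rauzy words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Cassaigne and Steiner proved that a ternary Arnoux–Rauzy word whose weak partial quotients are at most $h$ is $(2h+1)$-balanced. We give a self-contained one-page proof, which yields the better constant $h+2$. Their criterion for 2-balance follows in a few more lines. As a supplement, we show that the optimal constant is $\min\{h+2,\lceil h/2\rceil+3\}$.

## 1. Introduction

We work over the alphabet $\{1,2,3\}$. For a finite word $u$, let $|u|$ be its length, let $|u|_j$ be the number of occurrences of the letter $j$, and put $[u]=(|u|_1,|u|_2,|u|_3)$. An infinite word is *$C$-balanced* if $|u|_j-|v|_j\le C$ for all letters $j$ and all factors $u,v$ of equal length.

Let $\sigma_i$ be the substitution $i\mapsto i$, $j\mapsto ji$ for $j\ne i$. We use the standard description of Arnoux–Rauzy words [2]. An infinite word $\omega$ is an *Arnoux–Rauzy word* with *directive sequence* $i_0i_1i_2\cdots$ if each letter occurs infinitely often in this sequence and $\omega$ has the same factors as
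$$\lim_{n\to\infty}\sigma_{i_0}\sigma_{i_1}\cdots\sigma_{i_n}(1).$$
The *weak partial quotients* of $\omega$ are the lengths of the maximal runs of equal letters in the directive sequence. Throughout, $\omega$ is a ternary Arnoux–Rauzy word and $h\ge1$ is an integer.

### Previous results

Cassaigne, Ferenczi and Zamboni [5] constructed Arnoux–Rauzy words that are not $C$-balanced for any $C$. The main theorem of Berthé, Cassaigne and Steiner [3] says that $\omega$ is $(2h+1)$-balanced if its weak partial quotients are at most $h$. They also showed that this is optimal for $h=1$. Their theorem is an ingredient in the work of Espinoza, Popoli and Stipulanti on uniform factor-balancedness [7].

On arbitrary alphabets, Delecroix, Hejda and Steiner [6] proved balance under the stronger hypothesis that every letter occurs in the directive sequence with bounded gaps. Bowley [4] recently proved that bounded weak partial quotients suffice on every alphabet, by a longer induction involving nested sets of letters and three thresholds. For three letters, Bowley's constant is $h+8$. Thus the best previous bound known to us is $\min\{2h+1,\,h+8\}$.

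### Results

Our main purpose is to give a short proof of the following theorem. It contains the main theorem of [3], because $h+2\le 2h+1$ for all $h\ge1$.

**Theorem A.** *If the weak partial quotients of $\omega$ are at most $h$, then $\omega$ is $(h+2)$-balanced.*

The same argument reproves the other balance theorem of [3].

**Theorem B** (Berthé–Cassaigne–Steiner)**.** *Suppose that, for all letters $a\ne b$, every occurrence of $aab$ or $abab$ in the directive sequence is followed by the third letter. Then $\omega$ is $2$-balanced.*

A second application of the method, with an explicit construction, determines the optimal constant.

**Theorem C.** *The least $K$ such that every ternary Arnoux–Rauzy word with weak partial quotients at most $h$ is $K$-balanced is*
$$K=\min\{h+2,\ \lceil h/2\rceil+3\}.$$

To our knowledge, the constants in Theorems A and C are new for every $h\ge2$. The whole proof of Theorem A is in Section 2.

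### What is borrowed and what is new in the proof

Desubstituting a pair of factors is the method of [3]. The critical vector $(-1,C+1,-C)$ and the estimate along the first run also appear there. The graph on $\mathbb Z^3$ used below is, with its arrows reversed, the one used by Andrieu [1] to construct imbalances. As in [4], the final contradiction is that a discrepancy can never disappear.

The proof in [3] takes a shortest unbalanced pair among all the desubstituted words. Desubstitution destroys equality of lengths, so that proof needs two truncation lemmas and a length estimate. It then contradicts minimality in five separate cases.

We instead follow a single vector and choose the last time at which its positive and negative parts both exceed $C$. This condition makes no reference to equal lengths, and one chain of inequalities determines the vector at that time. An invariant quadrant then finishes the proof. The truncation lemmas, the minimal pair and the case analysis are no longer needed. Unlike [4], our argument is specific to three letters.

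## 2. Proof of Theorem A

For $x\in\mathbb Z^3$ put
$$P(x)=\sum_j\max(x_j,0),\qquad N(x)=\sum_j\max(-x_j,0),\qquad s(x)=\sum_jx_j=P(x)-N(x).$$
A *step of type $i$*, written $x\xrightarrow{i}x'$, is a pair of vectors in $\mathbb Z^3$ with
$$x'_j=x_j\ \text{ for } j\ne i,\qquad |s(x')-x_i|\le2. \tag{1}$$
A *path* is a finite sequence of consecutive steps. Negating all vectors, or permuting the letters, takes paths to paths. These are the *symmetries* used below.

**Lemma 1.** *If $u,v$ are factors of $\omega$, then for some $n$ there is a path, with steps of types $i_0,\dots,i_n$, from $[u]-[v]$ to a vector with $P,N\le1$.*

*Proof.* Consider an occurrence of a word $u$ in a word $\sigma_i(w)$. Cut $\sigma_i(w)$ into the blocks $i$ and $ji$ that are the images of the letters of $w$. Let $u'$ be the possibly empty factor of $w$ formed by the letters whose blocks begin in $u$. Then $|u'|_j=|u|_j$ for $j\ne i$. Moreover, $|u'|$ counts the blocks that begin in $u$, and $|u|_i$ counts the blocks that end in $u$, so these two numbers differ by at most $1$. Hence any two factors $u,v$ of $\sigma_i(w)$ give a step $[u]-[v]\xrightarrow{i}[u']-[v']$.

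Now choose $n$ such that $u$ and $v$ occur in $\sigma_{i_0}\cdots\sigma_{i_n}(1)$, and apply this $n+1$ times. We end with two factors of the one-letter word $1$. ∎

**Lemma 2.** *Let $C\ge2$ be an integer, and let $u,v$ be factors of $\omega$ of equal length with $|u|_j-|v|_j>C$ for some $j$. Up to symmetry, the path of Lemma 1 has a segment that starts with*
$$(-1,\,C+1,\,-C)\xrightarrow{1}(0,\,C+1,\,-C),$$
*contains no step of type $3$, and ends at a vector with $P\le C$.*

*Proof.* Call a vector *heavy* if $P>C$ and $N>C$. The first vector of the path is heavy, since its sum is $0$, and the final vector is not. Let $x$ be the last heavy vector and $x'$ its successor. By symmetry, assume that $N(x')\le C$ and that this step has type $1$.

Since $N$ drops, we have $x_1<0$ and $x_1<x_1'$. In particular $P(x)\le P(x')$, so
$$1\le P(x)-N(x')\le P(x')-N(x')=s(x')\le x_1+2\le1 .$$
Equality holds throughout. Thus $x_1=-1$, $P(x)=P(x')=C+1$ and $N(x')=C$. The first coordinate increases while $P$ does not, so $x_1'=0$. The other two coordinates are therefore $C+1$ and $-C$, and by symmetry we may take them in this order.

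Follow the path from $x$ until $P\le C$ for the first time. Suppose this segment contains a step of type $3$, and let $y\xrightarrow{3}y'$ be the first. Then $y_3=-C$, so $P(y')\ge P(y)>C$ and $s(y')\le 2-C\le0$. Hence $y'$ is heavy, contrary to the choice of $x$. ∎

**Proof of Theorem A.** Let $C=h+2$, suppose that $\omega$ is not $C$-balanced, and take the segment given by Lemma 2. Whenever $x_3=-C$, condition (1) gives
$$
\begin{aligned}
x_1'&\le x_1+(C+2-x_2)&&\text{for a step of type }1,\\
x_2'&\ge x_2+(C-2-x_1)&&\text{for a step of type }2.
\end{aligned}\tag{2}
$$
So steps of types $1$ and $2$ never leave the quadrant
$$Q_C=\{x:\ x_1\le C-2,\ \ x_2\ge C+2,\ \ x_3=-C\}.$$

The segment starts at $(-1,C+1,-C)$ with a run of at most $h$ steps of type $1$. By (2), each raises $x_1$ by at most $1$. After this run, $x_1\le h-1=C-3$ and $x_2=C+1$. Since $P>C$, the segment continues, necessarily with a step of type $2$. By (2), this step enters $Q_C$. The segment therefore ends in $Q_C$, where $P>C$. This contradicts Lemma 2. ∎

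## 3. Proof of Theorem B

Suppose that $\omega$ is not $2$-balanced. Apply Lemma 2 with $C=2$, and let $t\in\{1,2\}^*$ be the word of types of the segment. Up to renaming the letters, $t$ is a factor of the directive sequence.

The first step leads to $(0,3,-2)$. By (2), steps of type $2$ do not lower $x_2$ while $x_1=0$. Hence $x_2\ge3$ after any prefix of $t$ of the form $1\,2^p1^q$, and the segment cannot end there. So $t$ begins with $1\,2^p1^q\,2$ for some $p\ge0$ and $q\ge1$.

After this prefix, (1) gives $s\ge3-2=1$, so $P=N+s\ge3$ and the segment still continues. Thus $t$ begins with $1\,2^p1^q\,2\,\ell$, where $\ell\in\{1,2\}$. This word contains $112\ell$ if $p=0$ or $q\ge2$. It contains $2212$ if $p\ge2$ and $q=1$. It equals $1212\ell$ if $p=q=1$. Each of these contradicts the hypothesis. ∎

## 4. Supplement: proof of Theorem C

### Upper bound

Put $c=\lceil h/2\rceil+2$, so that $h\le 2c-4$. In view of Theorem A, it suffices to show that $\omega$ is $(c+1)$-balanced when its weak partial quotients are at most $h$. Suppose it is not.

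Call a vector *wide* if it has a coordinate greater than $c$ and a coordinate less than $-c$. By Lemma 2 with $C=c+1$, some path from Lemma 1 contains a wide vector. Let $x$ be its last wide vector and $x'$ the successor. By symmetry, assume that all coordinates of $x'$ are at least $-c$, that the step has type $3$, and that $x_2=x_2'\ge c+1$. Then $x_3\le-c-1$, so
$$1-c\le s(x')\le x_3+2\le1-c .$$
Hence $x'=z$, where $z=(-c,\,c+1,\,-c)$.

Follow the path from its last visit to $z$ until the second coordinate is at most $c$ for the first time. This segment contains no wide vector. Exchanging the letters $1$ and $3$ if necessary, assume that its first step is not of type $3$.

Consider a step $y\xrightarrow{3}y'$ of the segment with $y_3=-c$. Since $y_2=y_2'\ge c+1$ and neither vector is wide, we have $y_1\ge-c$ and $y_3'\ge-c$. Since $y\ne z$, we have $y_1+y_2\ge2$. Therefore
$$2-c\le y_1+y_2+y_3'=s(y')\le y_3+2=2-c ,$$
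which forces $y'=y$ and $y_1=2-y_2\le1-c$. By induction, the third coordinate equals $-c$ along the whole segment. Steps of type $3$ change nothing, and they occur only when the first coordinate is at most $1-c$.

Now apply (2) with $C=c$. The segment must contain a step of type $2$. Before the first such step, the second coordinate is $c+1$. Each run of steps of type $1$ in this part starts with first coordinate at most $1-c$ and raises it by at most $h$. So the first step of type $2$ starts with first coordinate at most $1-c+h\le c-3$, and it enters $Q_c$. The segment never leaves $Q_c$, contrary to the choice of its endpoint.

### Lower bound

We first prove a converse to Lemma 1, which is the device used to construct imbalances in [1, 3, 5].

**Lemma 3.** *If there is a path from $x$ to $0$ with steps of types $i_0,\dots,i_n$, then $x=[u]-[v]$ for some factors $u,v$ of $\omega$, each containing all three letters.*

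*Proof.* We use induction on the number of steps. For the empty path, take $u=v$. Otherwise let $x\xrightarrow{i}x'$ be the first step, with $i=i_0$, and let $\omega'$ be the limit word directed by $i_1i_2\cdots$. By induction, $x'=[u']-[v']$ for factors $u',v'$ of $\omega'$ containing all three letters.

The words $\omega$ and $\sigma_i(\omega')$ have the same factors. Arnoux–Rauzy words are recurrent, so some occurrence of $u'$ is preceded by a letter. Hence $i\sigma_i(u')$ is a factor of $\omega$. So are $\sigma_i(u')$, and $\sigma_i(u')$ with its last letter removed. These three words contain the letter $i$ respectively $|u'|+1$, $|u'|$ and $|u'|-1\ge2$ times. Each contains every other letter as often as $u'$ does.

Making the corresponding choices for $v'$ independently, we obtain every value of $|u|_i-|v|_i$ within $2$ of $s(x')$. In particular, we obtain $x_i$. ∎

Let $K=\min\{h+2,\lceil h/2\rceil+3\}$, so that $K\ge3$. We build a path backwards from $0$. A backward step of type $i$ replaces the $i$th coordinate by any integer within $2$ of the current sum. For $k\ge1$ put
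$$a_k=(k-2,\,k+1,\,-k),\qquad b_k=(1-k,\,k+1,\,-k).$$
We use three constructions.

*From $0$ to $b_1$.* We have
$$0\xleftarrow{2}(0,1,0)\xleftarrow{3}(0,1,-1)\xleftarrow{2}(0,2,-1)=b_1 .$$

*From $b_k$ to $a_{k+1}$.* We have
$$
\begin{aligned}
b_k&\xleftarrow{3}b_k\xleftarrow{1}(-k,\,k+1,\,-k)\xleftarrow{3}(-k,\,k+1,\,-k-1)\\
&\xleftarrow{1}(-k,\,k+1,\,-k-1)\xleftarrow{3}(-k,\,k+1,\,-k-2)\\
&\xleftarrow{1}(1-k,\,k+1,\,-k-2)\xleftarrow{3}(1-k,\,k+1,\,-k-2).
\end{aligned}
$$
Negating the whole path built so far and exchanging the letters $2$ and $3$ turns the vector just reached into $a_{k+1}$.

*From $a_k$, for $k\ge2$.* Backward steps of type $1$ can lower the first coordinate by $1$ at a time. We reach $(-1,k+1,-k)$ after $k-1$ such steps, and $b_k$ after $2k-3$ such steps.

Use these constructions to pass through
$$0,\ b_1,\ a_2,\ b_2,\ \dots,\ b_{K-2},\ a_{K-1},\ (-1,K,1-K).$$
The runs of type $1$ from the third construction are adjacent only to steps of other types. Their lengths are $2k-3\le2K-7\le h$ for $2\le k\le K-2$, and finally $K-2\le h$. All other runs have length $1$.

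Read the types in the forward direction. The resulting word ends in $2$ or $3$, so appending $123123\cdots$ gives a directive sequence whose runs have length at most $h$. By Lemma 3, the corresponding Arnoux–Rauzy word has factors $u,v$ with $[u]-[v]=(-1,K,1-K)$. These factors have equal length, so the word is not $(K-1)$-balanced. ∎
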